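# Nonconventional functional central limit theorems along arbitrary index sequences under sharp mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer and Varadhan proved a functional central limit theorem (FCLT) for sums of $F(X(q_1(n)),\dots,X(q_\ell(n)))$ when the $q_i$ are linear or grow at well-separated speeds. We prove asymptotic Gaussianity for arbitrary index sequences of bounded multiplicity, with half their mixing exponent. For $\beta$-mixing processes with measurable $F$, and for $\alpha$-mixing processes with product $F$, we prove the FCLT along piecewise monotone indices under the Doukhan–Massart–Rio condition, which is sharp already for $\ell=1$. Applications include primes, polynomial arrays and intermittent maps.

## 1. Previous results

Let $\mathcal F_{a,b}$, $-\infty\le a\le b\le\infty$, be $\sigma$-fields that increase with the interval $[a,b]$. For two $\sigma$-fields $\mathcal G,\mathcal H$, put
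$$\alpha=\sup_{G\in\mathcal G,H\in\mathcal H}|\mathbb P(G\cap H)-\mathbb P(G)\mathbb P(H)|,\qquad \beta=\sup_{D\in\mathcal G\otimes\mathcal H}|\mathbb P\{\omega:(\omega,\omega)\in D\}-\mathbb P^{\otimes2}(D)|,$$
$$\varpi_{q,p}=\sup\{\|\mathbb E[f|\mathcal G]-\mathbb Ef\|_p:\ f\in L^q(\mathcal H),\ \|f\|_q\le1\}.$$
Write $\alpha(k),\beta(k),\varpi_{q,p}(k)$ for their suprema over the pairs $(\mathcal F_{-\infty,c},\mathcal F_{c+k,\infty})$, $c\ge0$. For an $\mathbb R^\wp$-valued process $(X(t))_{t\ge0}$, put
$$X_r(t)=\mathbb E[X(t)|\mathcal F_{t-r,t+r}],\qquad \nu_q(r)=\sup_t\|X(t)-X_r(t)\|_q .$$
Call $X$ *pair-stationary* if the law of $(X(t),X(t+u))$ depends only on $u$. In that case $\mu$ is the law of $X(t)$ and $\bar F=\int F\,d\mu^{\otimes\ell}$.

Kifer and Varadhan [KV] take $X$ pair-stationary and assume, for some $\iota>0$ and $\kappa\in(0,1]$, that
$$|F(x)|\le C(1+|x|)^\iota,\qquad |F(x)-F(y)|\le C(1+|x|+|y|)^\iota|x-y|^\kappa. \tag{1}$$
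They prove that
$$N^{-1/2}\sum_{n\le Nt}\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big) \tag{2}$$
converges to a Gaussian process under two hypotheses.

**(KV1)** The $q_i$ are increasing, and $q_i(n)=in$ for $i\le k_0$. For $i>k_0$, both $q_i(n+1)-q_i(n)$ and $q_i(\varepsilon n)-q_{i-1}(n)$ tend to infinity, for every $\varepsilon>0$.

**(KV2)** For some finite $p,q\ge1$ and $\delta,m>0$, the law $\mu$ has moments of orders $m$ and $2q\iota$, and
$$\delta<\kappa-\frac{(\ell-1)\wp}p,\qquad \frac1p+\frac{\iota+2}m+\frac\delta q\le\frac12,\qquad \sum_k\big(\varpi_{q,p}(k)+\nu_q(k)^\delta\big)<\infty.$$

The strongest later extensions that I know are the following.

* Hafouta and Kifer [HK1] allow arbitrary polynomials $q_i(n)$, still under (KV2).
* Stein's method ([H1], [HK2, Ch. 1]) gives convergence rates and is flexible in the indices, but it was carried out under fast $\phi$-mixing.
* Hafouta [H2] treats polynomials $q_i(n,N)$ with nonnegative coefficients. He assumes more than four moments, and $\phi$-mixing and approximation rates $O(k^{-\vartheta})$ with $\vartheta>4$. He proves the FCLT when the covariances converge, and proves their convergence under arithmetic restrictions on the polynomials.

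For ordinary sums ($\ell=1$) much weaker conditions suffice: McLeish's mixingale conditions [M2] (see also [MPU]), and the sharp condition of Doukhan, Massart and Rio [DMR]. We reach these thresholds for every $\ell$.

## 2. New results

For each $N$ let $Y_1,\dots,Y_N$ be real random variables, and let $q_1,\dots,q_\ell:\{1,\dots,N\}\to\{0,1,2,\dots\}$. These may depend on $N$. All constants and bounds below are uniform in $n$ and $N$. We use two conditions on the indices, the second implying the first.

**(I)** Each $q_i$ takes each value at most $K$ times.

**(M)** For each $i$, the set $\{1,\dots,N\}$ splits into $K$ subsets on each of which $q_i$ is strictly monotone.

Neither condition relates different $q_i$ to one another.

An *envelope* is a nonincreasing function $Q:(0,1]\to[1,\infty)$ with $\int_0^1Q^2<\infty$. Write $V\preceq Q$ if $\mathbb P(|V|>Q(u))\le u$ for all $u$. Let $\mathcal C$ be the set of random variables $V$ such that $\mathbb E\varphi(|V|)\le\int_0^1\varphi(Q)$ for all nondecreasing convex $\varphi\ge0$. Define
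$$\|U\|_Q=\sup_{V\in\mathcal C}\mathbb E|UV|.$$
Then $\|U\|_1\le\|U\|_Q\le\|Q\|_2\|U\|_2$. For bounded $Q$ this norm is equivalent to the $L^1$ norm.

We assume one of three dependence conditions. None requires stationarity.

**(A)** $Y_n=F_n(X(q_1(n)),\dots,X(q_\ell(n)))$, where the $F_n$ satisfy (1). For some $p,q,m\in[1,\infty)$ and $0<\delta\le\kappa$, we have $\sup_t\mathbb E|X(t)|^{\max(m,q\iota)}<\infty$ and
$$\kappa p>(\ell-1)\wp,\qquad \max\Big(\frac1p+\frac{\iota+1}m,\ \frac\iota m+\frac\delta q\Big)<\frac12,\qquad \sum_{k\ge1}\frac{\varpi_{q,p}(k)+\nu_q(k)^\delta}{\sqrt k}<\infty .$$

**(B)** $Y_n\preceq Q$ for an envelope $Q$ with
$$\sum_k\int_0^{\beta(k)}Q^2<\infty.$$
Moreover, $Y_n$ is within $\|\cdot\|_Q$-distance $\nu(r)$ of a variable measurable for $\mathcal G_{n,r}=\bigvee_i\mathcal F_{q_i(n)-r,q_i(n)+r}$, where $\sum_r\nu(r)<\infty$.

**(C)** $Y_n=\prod_{i=1}^\ell\zeta_{n,i}$, where $\zeta_{n,i}$ is $\mathcal F_{q_i(n),q_i(n)}$-measurable and $\zeta_{n,i}\preceq Q_i$. The $Q_i$ and their product are envelopes, and
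$$\sum_k\int_0^{\alpha(k)}(Q_1\cdots Q_\ell)^2<\infty.$$

Put $\bar Y_n=Y_n-\mathbb EY_n$. Let $\xi_N\in C[0,1]$ be the polygonal line with $\xi_N(j/N)=N^{-1/2}\sum_{n\le j}\bar Y_n$.

**Theorem 1.** *Assume (I) and one of (A), (B), (C).*

*(i) For uniformly bounded weights $w_n=w_{n,N}$, the variances $\sigma_N^2$ of $N^{-1/2}\sum_n w_n\bar Y_n$ are bounded. These sums converge in law to $\mathcal N(0,\sigma^2)$ along every subsequence on which $\sigma_N\to\sigma$.*

*(ii) In cases (B) and (C), assume also (M). Then $(\xi_N)$ is tight in $C[0,1]$, and every limit point is a centered Gaussian process. It converges along a subsequence if and only if its covariance function converges pointwise along that subsequence.*

The next theorem gives convergence of the covariances. By a *stationary model* we mean $Y_n=F(X(q_1(n)),\dots,X(q_\ell(n)))$, with $F$ fixed and $X$ pair-stationary, in one of four situations:

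* (A) holds.
* (B) holds, $F$ is measurable, and $X(t)$ is $\mathcal F_{t,t}$-measurable, with any state space.
* (C) holds, with $F(x)=\prod_i f_i(x_i)$ and $\zeta_{n,i}=f_i(X(q_i(n)))$.
* **(B′)** $X$ is $[0,1]^\wp$-valued, $F$ is $\kappa$-Hölder, $\sum_k\beta(k)<\infty$, and there are $[0,1]^\wp$-valued $\mathcal F_{t-r,t+r}$-measurable variables $X_r(t)$ with $\sum_r\sup_t\mathbb E|X(t)-X_r(t)|^\kappa<\infty$. This is a special case of (B).

Put $g(n)=\min_{i\ne j}|q_i(n)-q_j(n)|$.

**Theorem 2.** *Consider a stationary model satisfying the hypotheses of Theorem 1(ii). Suppose that, along a given sequence of $N$'s, the following hold.*

**(S)** *$\#\{n\le N:g(n)\le k\}\le C(k+1)$ for all $k\ge0$.*

**(D)** *For every finite nonempty set $\lambda$ of triples $(i,j,u)$ and all $s,t\in[0,1]$, the following quantity converges:*
$$N^{-1}\#\{(n,n'):\ n\le Ns,\ n'\le Nt,\ q_j(n')-q_i(n)=u\text{ for all }(i,j,u)\in\lambda\}.$$

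*Then along this sequence the process (2) converges in law to a continuous centered Gaussian process.*

**Corollary 3.** *In every stationary model the following hold.*

*(a) The process (2) converges for the indices (KV1).*

*(b) If $q_i(n)=ip_n$, where $p_n$ is the $n$th prime, then (2) converges to a Brownian motion with variance $\int(F-\bar F)^2d\mu^{\otimes\ell}$.*

*(c) Let the $q_i$ be polynomials in $(n,N)$ with rational coefficients, of positive degree in $n$, with nonconstant pairwise differences. Then there is $P\ge1$ such that (2) converges as $N\to\infty$ in each residue class modulo $P$.*

**Corollary 4.** *Let $f(x)=x(1+2^\gamma x^\gamma)$ on $[0,\frac12]$ and $f(x)=2x-1$ on $(\frac12,1]$. Let $X(t)=f^t$ under the absolutely continuous invariant probability, and let $F$ be Hölder on $[0,1]^\ell$. For every $0<\gamma<\frac12$ this process has a realization satisfying (B′), so Corollary 3 applies.*

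For $\gamma\ge\frac12$ the central limit theorem with normalization $\sqrt N$ can fail already for $\ell=1$; see [CDKM, §1].

**What is new.**

* (KV2) implies (A). The series in (A) carries an extra factor $k^{-1/2}$, and Theorem 1 replaces all growth or algebraic conditions on the indices by (I).
* Take $X$ bounded and $\mathcal F_{t,t}$-measurable, with mixing rate $O(k^{-b})$. Through the usual bound $\varpi_{q,p}\le C\alpha^{1/p-1/q}$, (KV2) requires $b>\max(2,(\ell-1)\wp/\kappa)$. Condition (A) halves this threshold. Conditions (B), for $\beta$, and (C), for $\alpha$, need only summability for bounded $F$, whatever $\ell$ and $\wp$ are, and need no continuity of $F$.
* Corollary 3(c) needs none of the arithmetic restrictions of [H2]. Residue classes are then unavoidable. For i.i.d. $X$ of variance one, $N^{-1}\operatorname{Var}\sum_{n\le N}(X(2n)+X(2n+N))$ equals $2$ for odd $N$ and $3$ for even $N$.

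Section 9 discusses sharpness. We make no claim about convergence rates or continuous time.

Theorem 1 extends to vector-valued $Y_n$ by listing the coordinates one after another, and the proof of Theorem 2 applies unchanged to cross-covariances. This covers the joint convergence of the components considered in [KV].

**Method.** The martingale $c\mapsto\mathbb E[Y_n|\mathcal F_{-\infty,c}]$ moves appreciably only near the times $q_i(n)$. We therefore work in the time of the process rather than in the order of summation. This develops the realignment idea of [KV]. From [KV] we also borrow the use of Kolmogorov's continuity theorem and of blocks for the quadratic variation. Quantile truncation comes from [DMR]. The two parts of Lemma 8 adapt, respectively, McLeish's mixingale estimate [M2] and the Garsia–Rio maximal argument used in [DR].

## 3. Two preliminary lemmas

The set $\mathcal C$ is convex and symmetric, and is closed under absolute values and conditional expectations. It contains every $V\preceq Q$, and its members have uniformly integrable squares. Conditional expectations contract $\|\cdot\|_Q$, because
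$$\mathbb E\big[|V|\,|\mathbb E[U|\mathcal G]|\big]\le\mathbb E\big[|U|\,\mathbb E[|V|\,|\,\mathcal G]\big].$$
Put $\Lambda(u)=\int_0^uQ^2$.

**Lemma 5.** *Let $0<u\le1$ and $T=Q(u)$.*

*(a) If $|U|\le T$ and $\mathbb E|U|\le Tu$, then $\|U\|_Q\le\Lambda(u)$.*

*(b) If $Y\in\mathcal C$, then $\|(|Y|-T)_+\|_Q\le\Lambda(u)$.*

*Proof.* For $V\in\mathcal C$ use $|V|\le T+(|V|-T)_+$. In (a) this gives
$$\mathbb E|UV|\le T^2u+T\int_0^u(Q-T)\le\Lambda(u).$$
In (b), Cauchy–Schwarz gives the bound $T\int_0^u(Q-T)+\int_0^u(Q-T)^2\le\Lambda(u)$. ∎

**Lemma 6 (decoupling).** *Let $\chi=(\chi_1,\dots,\chi_M)$, where $\chi_j$ is an $\mathcal F_{t_j-h,t_j+h}$-measurable random element. Partition the coordinates into groups, so that times in different groups differ by at least $R>2h$. Let $\chi^*$ have the same law as $\chi$ on each group, with the groups independent.*

*(a) The laws of $\chi$ and $\chi^*$ differ on any event by at most $2M\beta(R-2h)$.*

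*(b) Suppose that $\alpha(k)\to0$, that the $\chi_j$ are Euclidean with laws in a fixed tight family, and that $H$ ranges over a uniformly bounded family which is equicontinuous on compact sets. Then, for fixed $M$ and $h$, $\mathbb EH(\chi)-\mathbb EH(\chi^*)\to0$ uniformly as $R\to\infty$.*

*Proof.* Order the times and cut them into maximal runs from one group. Make the runs independent one at a time, starting with the last. This changes the law of $\chi$ by at most $M\beta(R-2h)$. Doing the same within each group of $\chi^*$ leads to the same product law, with the same bound. This proves (a).

For (b), round the $\chi_j$ to a fixed finite set so that both expectations change by at most $\varepsilon$. For $\sigma$-fields with at most $D$ atoms each, $\beta\le D^2\alpha$. So the proof of (a) applies to the rounded variables. ∎

## 4. Conditional expectations are local

Write $\mathbb E_c=\mathbb E[\,\cdot\,|\mathcal F_{-\infty,c}]$ for $c\ge0$, $\mathbb E_c=\mathbb E$ for $-\infty\le c<0$, and $\mathbb E_\infty=\lim_{c\to\infty}\mathbb E_c$. In all three cases $\mathbb E_\infty Y_n=Y_n$.

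Let $A_n=\{q_1(n),\dots,q_\ell(n)\}$ and $d_n(c)=\operatorname{dist}(c,A_n)$. By (I), for all $c$ and $k$,
$$\#\{n:c\in A_n\}\le\ell K,\qquad \#\{n:d_n(c)=k\}\le2\ell K. \tag{3}$$
If $A_n=\{t_1<\dots<t_s\}$, its *gaps* are the integer intervals $(-\infty,t_1),[t_1,t_2),\dots,[t_s,\infty)$.

We use a norm $\|\cdot\|_*$ that depends on the case.

* In case (A), it is the $L^a$ norm, where $1/a$ is the maximum appearing in (A). Thus $a>2$.
* In cases (B) and (C), it is $\|\cdot\|_Q$. In case (C) we take $Q(u)=\prod_iQ_i(u/\ell)$. Then $Y_n\preceq Q$ by a union bound, and $\sum_k\Lambda(\alpha(k))<\infty$.

In every case $\|Y_n\|_*$ is bounded and the $Y_n^2$ are uniformly integrable.

**Proposition 7.** *There are a nonincreasing sequence $\theta$ and random variables $W_{n,J,k}$, indexed by $n$, a gap $J$ of $A_n$, and $k\ge0$, with the following properties.*

**(P0)** *In case (A), $\sum_k(k+1)^{-1/2}\theta(k)<\infty$. In cases (B) and (C), $\sum_k\theta(k)<\infty$. In particular, $\theta(k)=o(k^{-1/2})$.*

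**(P1)** *$\|\mathbb E_cY_n-W_{n,J,k}\|_*\le\theta(k)$ whenever $c\in J$ and $d_n(c)\ge k$.*

**(P2)** *Call $V$ $M$-local if it is a linear combination, with coefficients in $[-1,1]$, of at most $M$ variables $W_{n,J,k}$ with $k\le M$. Its support is the union of the corresponding sets $A_n$. For fixed $M$ and bounded Lipschitz $\varphi$, we have $\operatorname{Cov}(\varphi(V),\varphi(V'))\to0$, uniformly over $N$ and over $M$-local $V,V'$, as the distance between their supports tends to infinity.*

*Proof.* If $k\le1$, or if no $c$ as in (P1) exists, take $W=0$. We choose $\theta(0)=\theta(1)$ large enough.

Otherwise fix such a $c$ and put $r=\lfloor k/2\rfloor$. Call $i$ *early* if $q_i(n)\le c$, and *late* otherwise. This distinction depends on $c$ only through $J$. The $\sigma$-field $\mathcal F_{q_i(n)-r,q_i(n)+r}$ lies in $\mathcal F_{-\infty,c}$ for early $i$, and in $\mathcal F_{c+r,\infty}$ for late $i$.

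*Case (A).* Let $X^-$ and $X^+$ collect the early and late variables $X_r(q_i(n))$, and put $Y'=F_n(X^-,X^+)$. Together, the two bounds in (1) give the second bound with $\delta$ in place of $\kappa$. Hölder's inequality then yields
$$\|Y_n-Y'\|_a\le C\nu_q(r)^\delta .$$
Put $f(x)=\mathbb EF_n(x,X^+)$ and $W=f(X^-)$. If no index is late, then $\mathbb E_cY'=W$. Otherwise $X^-$ has dimension $d\le(\ell-1)\wp$, and
$$\mathbb E_cY'-W=h(X^-),\qquad h(x)=\mathbb E_cF_n(x,X^+)-f(x).$$
We compute $h$ with a regular conditional law, so that it is continuous in $x$. With $\varpi=\varpi_{q,p}(r)$, (1) gives
$$\|h(x)\|_p\le C\varpi(1+|x|)^\iota,\qquad \|h(x)-h(y)\|_p\le C\varpi(1+|x|+|y|)^\iota|x-y|^\kappa.$$
Since $\kappa p>d$, the moment form of Kolmogorov's continuity theorem gives
$$\Big\|\sup_{x\in z+[0,1]^d}|h(x)|\Big\|_p\le C\varpi(1+|z|)^\iota,\qquad z\in\mathbb Z^d.$$
Since $p>d$, summing over $z$ gives
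$$\mathbb E\sup_x\frac{|h(x)|^p}{(1+|x|)^{(\iota+1)p}}\le C\varpi^p\sum_z(1+|z|)^{-p}\le C\varpi^p.$$
By Hölder's inequality, $\|h(X^-)\|_a\le C\varpi$. Hence (P1) holds with
$$\theta(k)=C\Big(\varpi_{q,p}(r)+\sup_{r'\ge r}\nu_q(r')^\delta\Big).$$
Property (P0) follows because $\nu_q(r')\le2\nu_q(r)$ for $r'\ge r$. The functions $f$ satisfy (1) uniformly, and $\alpha(k)\le\varpi_{q,p}(k)\to0$. So Lemma 6(b) gives (P2).

*Case (B).* We may assume that $\nu$ is nonincreasing. Choose nonincreasing $u_r\in(0,1]$ with $u_r\ge\beta(r)$ and $\sum_r\Lambda(u_r)<\infty$. Let $T=Q(u_r)$, and let $Y'$ be $\mathbb E[Y_n|\mathcal G_{n,r}]$ truncated to $[-T,T]$. By Lemma 5(b),
$$\|Y_n-Y'\|_Q\le2\nu(r)+\Lambda(u_r).$$
Let $\mathcal G^-$ and $\mathcal G^+$ be the joins of the early and late $\sigma$-fields. Write $Y'(\omega)=h(\omega,\omega)$, where $h$ is $\mathcal G^-\otimes\mathcal G^+$-measurable and $|h|\le T$. Put
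$$W(\omega)=\int h(\omega,\omega')\,\mathbb P(d\omega').$$
Apply the definition of $\beta$ to the function $\operatorname{sign}(\mathbb E_cY'-W)(\omega)\,h(\omega,\omega')$. This gives $\|\mathbb E_cY'-W\|_1\le2Tu_r$. By Lemma 5(a), (P1) holds with $\theta(k)=2\nu(r)+3\Lambda(u_r)$. Since $W$ is $\mathcal G_{n,r}$-measurable, Lemma 6(a) gives (P2).

*Case (C).* Choose $u_r\ge\alpha(r)$ in the same way, and put $T=Q(u_r)$. Truncate each $\zeta_{n,i}$ at level $Q_i(u_r/\ell)$. Write the product of the truncated factors as $Y'=Y^-Y^+$, separating early from late factors.

We have $|Y_n-Y'|\le|Y_n|\mathbf 1_G$ for an event $G$ with $\mathbb P(G)\le u_r$. Since $|Y_n|\mathbf 1_G\le(|Y_n|-T)_++T\mathbf 1_G$, Lemma 5 gives $\|Y_n-Y'\|_Q\le2\Lambda(u_r)$.

Put $W=Y^-\,\mathbb EY^+$. Then $|\mathbb E_cY'-W|\le2T$. The standard bound $\|\mathbb E_cY^+-\mathbb EY^+\|_1\le4\alpha(r)\|Y^+\|_\infty$ gives $\|\mathbb E_cY'-W\|_1\le4Tu_r$. So (P1) holds with $\theta(k)=6\Lambda(u_r)$. Lemma 6(b), applied to the truncated factors, gives (P2). ∎

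## 5. Martingale approximation and tightness

**Lemma 8.** *Let $t_1<\dots<t_s$ be integers, and let $\eta$ be nonincreasing. Suppose that*
$$\|\mathbb E_cZ_j\|_*\le\eta(t_j-c)\quad(c\le t_j),\qquad \|Z_j-\mathbb E_cZ_j\|_*\le\eta(c-t_j)\quad(c\ge t_j). \tag{4}$$
*Put $S_j=Z_1+\dots+Z_j$.*

*(a) If $\|\cdot\|_*=\|\cdot\|_a$, then $\|S_s\|_a\le C\sqrt s\sum_{k\ge0}(k+1)^{-1/2}\eta(k)$.*

*(b) If $\|\cdot\|_*=\|\cdot\|_Q$ and $Z_j/4\in\mathcal C$ for all $j$, then $\mathbb E\max_jS_j^2\le Cs\sum_{k\ge0}\eta(k)$.*

*Proof.* We may assume that the series converge.

(a) With $h_v=2^v-1$, we have in $L^a$
$$Z_j=\sum_{v\ge0}(\mathbb E_{t_j+h_{v+1}}-\mathbb E_{t_j+h_v})Z_j+\sum_{v\ge0}(\mathbb E_{t_j-h_v}-\mathbb E_{t_j-h_{v+1}})Z_j .$$
Fix $v$ and one of the two series. Its terms have norm at most $2\eta(h_v)$ and involve time windows of length $2^v$. For $j$ in one residue class modulo $2^v$ these windows are disjoint, so the terms are martingale differences.

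Burkholder's inequality, in the form $\|\sum D_j\|_a\le C(\sum\|D_j\|_a^2)^{1/2}$, applies to each class. Cauchy–Schwarz over the classes bounds the sum over $j$ by $C2^{v/2}\sqrt s\,\eta(h_v)$. Sum over $v$, using the monotonicity of $\eta$.

(b) Put $H=\sum_k\eta(k)$. For $i\le j$ and $c=\lfloor(t_i+t_j)/2\rfloor$,
$$|\mathbb EZ_iZ_j|=\big|\mathbb E[(Z_i-\mathbb E_cZ_i)Z_j]+\mathbb E[Z_i\,\mathbb E_cZ_j]\big|\le8\eta(\lfloor(j-i)/2\rfloor).$$
Hence $\mathbb ES_s^2\le CsH$. Write $S_j=M_j+R_j$, where $M_j=\mathbb E_{t_j}S_s$ is a martingale and
$$R_j=\sum_{i\le j}(Z_i-\mathbb E_{t_j}Z_i)-\sum_{i>j}\mathbb E_{t_j}Z_i .$$
By (4), $\|R_j\|_Q\le2H$, so $\mathbb E|R_jZ_j|\le8H$.

Let $S_j^*=\max_{i\le j}|S_i|$, with $S_0^*=0$. The increment $S_j^*-S_{j-1}^*$ is at most $|Z_j|$, and it vanishes unless $S_j^*=|S_j|$. Therefore
$$(S_s^*)^2\le2\sum_j|S_j|(S_j^*-S_{j-1}^*)\le2S_s^*\max_j|M_j|+2\sum_j|R_jZ_j|.$$
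It follows that $(S_s^*)^2\le4\max_jM_j^2+4\sum_j|R_jZ_j|$. Doob's inequality finishes the proof. ∎

### Near and far parts

Put $\Delta_k=\mathbb E_k-\mathbb E_{k-1}$. For $A_n=\{t_1<\dots<t_s\}$, set $c_0=-\infty$, $c_s=\infty$, and $c_j=\lfloor(t_j+t_{j+1})/2\rfloor$ otherwise. For $r\ge1$ define
$$B_n^r=\bigcup_j\big((c_{j-1},c_j]\cap(t_j-r,t_j+r]\big),\qquad Y_n^{(r)}=\sum_{k\in B_n^r}\Delta_kY_n .$$
Note that $A_n\subset B_n^r$. We have
$$\bar Y_n-Y_n^{(r)}=\sum_jZ_{n,j},\qquad Z_{n,j}=\sum_{k\in(c_{j-1},c_j]\setminus(t_j-r,t_j+r]}\Delta_kY_n .$$
Each $Z_{n,j}$ is a signed sum of four conditional expectations of $Y_n$. So $Z_{n,j}/4\in\mathcal C$ in cases (B) and (C).

We claim that $Z_{n,j}$ satisfies (4) at $t_j$ with
$$\eta(k)=2\theta(\max(k,r)). \tag{5}$$
By (P1), if $e$ and $e'$ lie in the same gap, then
$$\|\mathbb E_eY_n-\mathbb E_{e'}Y_n\|_*\le2\theta(\min(d_n(e),d_n(e'))).$$
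This extends to infinite endpoints by passing to the limit. There are two cases.

* For $c\le t_j$, put $e=\min(c,t_j-r)$. Then $\mathbb E_cZ_{n,j}$ vanishes unless $e>c_{j-1}$. In that case it equals $(\mathbb E_e-\mathbb E_{c_{j-1}})Y_n$, and $d_n(c_{j-1})\ge d_n(e)=\max(t_j-c,r)$.
* For $c\ge t_j$, put $e=\max(c,t_j+r)$. Then $Z_{n,j}-\mathbb E_cZ_{n,j}$ vanishes unless $e<c_j$. In that case it equals $(\mathbb E_{c_j}-\mathbb E_e)Y_n$, and $d_n(c_j)\ge d_n(e)=\max(c-t_j,r)$.

This proves the claim. Taking $c=t_j$ also gives
$$\|\bar Y_n-Y_n^{(r)}\|_1\le4\ell\theta(r). \tag{6}$$

**Proposition 9.** *There is a nonincreasing sequence $\varepsilon_r\to0$ such that, for all $I\subset\{1,\dots,N\}$ and $|w_n|\le1$,*
$$\Big\|\sum_{n\in I}w_n(\bar Y_n-Y_n^{(r)})\Big\|_2\le\varepsilon_r|I|^{1/2}. \tag{7}$$
*In case (A) this also holds in $L^a$. For $2\le b<\infty$ and arbitrary $G_n\in L^b$,*
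$$\Big\|\sum_{n\in I}\sum_{k\in B_n^r}\Delta_kG_n\Big\|_b\le C_{r,b}|I|^{1/2}\max_n\|G_n\|_b. \tag{8}$$
*In cases (B) and (C) under (M), both bounds also hold for the maximum absolute value of the partial sums in $n$.*

*Proof.* Attach each point $t\in A_n$ to the least $i$ with $q_i(n)=t$. For each $i$, split $I$ into $K$ classes on which $q_i$ is injective, and order each class by the value of $q_i(n)$.

The sum in (7) splits into at most $\ell K$ sums, to each of which Lemma 8 applies with (5). The resulting series tends to zero as $r\to\infty$, by (P0) and dominated convergence.

The sum in (8) splits into at most $2r\ell K$ sums of terms $\Delta_{q_i(n)+u}G_n$, with $i$, $u$ and the class fixed. Each is a martingale in the chosen order, so the Burkholder and Doob inequalities apply.

Under (M), choose the classes so that $q_i$ is strictly monotone on each. A partial sum in $n$ is then an initial or final segment in the chosen order. This gives the maximal versions. ∎

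### Tightness

Taking $r=1$ in (7) and (8) gives
$$\Big\|\sum_{n\in I}w_n\bar Y_n\Big\|_2\le C|I|^{1/2}. \tag{9}$$
In case (A) the same bound holds in $L^a$. Thus $\|\xi_N(t)-\xi_N(s)\|_a\le C|t-s|^{1/2}$ with $a>2$, and Kolmogorov's criterion gives tightness.

In any of the three cases, let $\hat Y_n$ be $Y_n$ truncated to $[-T,T]$, and put
$$\tilde Y_n=\sum_{k\in B_n^r}\Delta_k\hat Y_n .$$
By uniform integrability, $\|Y_n-\hat Y_n\|_2\to0$ uniformly as $T\to\infty$.

Now assume (B) or (C), together with (M). Choose first $r$ and then $T$ large. By Proposition 9, the uniform distance between $\xi_N$ and the polygonal line built from the $\tilde Y_n$ is then arbitrarily small in $L^2$, uniformly in $N$. The latter lines are tight, by (8) with $b=4$ and Kolmogorov's criterion. Hence $(\xi_N)$ is tight.

## 6. Proof of Theorem 1

We may assume $|w_n|\le1$. Put
$$S=\sum_nw_n\bar Y_n,\qquad S^{(r)}=\sum_nw_nY_n^{(r)},\qquad \tilde S=\sum_nw_n\tilde Y_n.$$
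By (9), $\sigma_N=\|S\|_2/\sqrt N$ is bounded.

Fix $\varepsilon>0$. Choose $r$ with $\varepsilon_r\le\varepsilon$, and then $T$ with $\|S^{(r)}-\tilde S\|_2\le\varepsilon\sqrt N$ for all $N$. Let $B=\bigcup_nB_n^r$, so that $|B|\le2r\ell N$. Then $\tilde S=\sum_{k\in B}D_k$, where the $D_k=\Delta_k\tilde S$ are martingale differences. By (3), $|D_k|\le C_\varepsilon$.

Put $G=(N^{-1}\sum_kD_k^2)^{1/2}$. The main step is to prove
$$\limsup_{N\to\infty}\|G-\sigma_N\|_2\le12\varepsilon. \tag{10}$$

**Blocks.** Let $r\le L\le N$. Cover $B$ by consecutive intervals $(e_{b-1},e_b]$, each containing exactly $L$ points of $B$, except that the last may contain fewer. There are at most $C_\varepsilon N/L$ blocks. Put
$$\Pi_b=\mathbb E_{e_b}-\mathbb E_{e_{b-1}},\qquad x_b=\Pi_b\tilde S,\qquad y_b=\Pi_bS^{(L)}.$$
Let $I_b$ be the set of $n$ for which $A_n$ meets $(e_{b-1}-L,e_b+L]$. Since every $A_n$ lies in $B$, (3) gives $|I_b|\le3\ell KL$. Moreover,
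$$y_b=\sum_{n\in I_b}w_n\Pi_bY_n^{(L)}.$$

In this sum replace $Y_n^{(L)}$ by $Y_n$. Then, for $e=e_{b-1}$ and $e=e_b$, replace $\mathbb E_eY_n$ by $W_{n,J,k}$, where $J$ is the gap containing $e$ and $k=\min(d_n(e),L)$. Call the result $V_b$. It is $6\ell KL$-local. By (6), (P1) and (3),
$$\|y_b-V_b\|_1\le CL\theta(L)+C\sum_{k<L}\theta(k)=:\gamma_L\sqrt L. \tag{11}$$
By (P0), $\gamma_L\to0$ as $L\to\infty$.

**Comparisons.** For a vector $z=(z_b)$ write $|z|_N=(N^{-1}\sum_bz_b^2)^{1/2}$. For $\tau>0$ let $\psi(z)=\min(|z|,\tau\sqrt L)$, applied coordinatewise. We compare $G$ with a constant in five steps.

1. The variables $x_b^2-\sum_{e_{b-1}<k\le e_b}D_k^2$ are martingale differences in $b$, bounded for fixed $L$. Hence $G^2-|x|_N^2\to0$ in $L^2$ as $N\to\infty$. Therefore $G-|x|_N\to0$ in $L^2$.

2. Burkholder's inequality gives $\mathbb Ex_b^4\le C_\varepsilon L^2$. Also $(|x_b|-\psi(x_b))^2\le x_b^4/(\tau^2L)$. Hence
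$$\mathbb E\big(|x|_N-|\psi(x)|_N\big)^2\le C_\varepsilon\tau^{-2}.$$

3. The function $\psi$ is $1$-Lipschitz, and the $\Pi_b$ are mutually orthogonal projections. Hence, by (7),
$$\mathbb E|\psi(x)-\psi(y)|_N^2\le N^{-1}\|\tilde S-S^{(L)}\|_2^2\le9\varepsilon^2.$$

4. By (11),
$$\mathbb E|\psi(y)-\psi(V)|_N^2\le N^{-1}\tau\sqrt L\sum_b\|y_b-V_b\|_1\le C_\varepsilon\tau\gamma_L.$$

5. Fix $L$ and $\tau$. The support of $V_b$ has bounded size, and each $n$ belongs to at most $\ell(2L+1)$ sets $I_b$. By (3), for each $R$, the number of $b'$ for which the supports of $V_b$ and $V_{b'}$ are within distance $R$ is bounded independently of $b$ and $N$. Applying (P2) with $\varphi=\psi^2$ to the remaining pairs gives $\operatorname{Var}(|\psi(V)|_N^2)\to0$. So $|\psi(V)|_N-v_N\to0$ in $L^2$, where $v_N=(\mathbb E|\psi(V)|_N^2)^{1/2}$.

Choose $\tau$, and then $L$, so that the bounds in steps 2 and 4 are at most $\varepsilon^2$. The five steps give $\limsup_N\|G-v_N\|_2\le5\varepsilon$. Moreover $\|G\|_2=\|\tilde S\|_2/\sqrt N$ is within $2\varepsilon$ of $\sigma_N$. Hence $\limsup_N|v_N-\sigma_N|\le7\varepsilon$, and (10) follows.

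**Conclusion.** Let $\varepsilon=\varepsilon(N)\to0$ slowly enough that $C_{\varepsilon(N)}=o(\sqrt N)$ and $\|G-\sigma_N\|_2\to0$. Along a subsequence with $\sigma_N\to\sigma$, the martingale differences $D_k/\sqrt N$ tend to zero uniformly, and the sum of their squares tends to $\sigma^2$ in probability. The martingale central limit theorem [M1] gives $\tilde S/\sqrt N\Rightarrow\mathcal N(0,\sigma^2)$. Since $\|S-\tilde S\|_2=o(\sqrt N)$, this proves (i).

For (ii), tightness was proved in Section 5. By (9), the covariance functions of $\xi_N$ are bounded and equicontinuous. So every subsequence has a further subsequence along which they converge. Along it, (i) applies to every linear combination of values of $\xi_N$. By Cramér–Wold, the limit is the centered Gaussian process with the limiting covariance. All assertions of (ii) follow. ∎

## 7. Proof of Theorem 2

Uniform integrability of the $Y_n^2$ gives $\max_n|Y_n|/\sqrt N\to0$ in $L^2$, so polygonal and step interpolation are equivalent. By Theorem 1, it remains to prove that the covariances converge and that $\mathbb EY_n$ may be replaced by $\bar F$.

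**Step 1: distant pairs.** Fix $s,t$. All double sums below run over $n\le Ns$ and $n'\le Nt$. Put
$$\Sigma_{nn'}=\mathbb E\bar Y_n\bar Y_{n'},\qquad \Sigma^r_{nn'}=\mathbb EY_n^{(r)}Y_{n'}^{(r)}.$$
By (7) and (9), for complex weights of modulus at most one,
$$\Big|\sum w_nw'_{n'}(\Sigma_{nn'}-\Sigma^r_{nn'})\Big|\le C\varepsilon_rN. \tag{12}$$
Let $\varphi(x)=(1-|x|)_+$, which is a characteristic function. For $h\ge1$ define
$$H_h(n,n')=1-\prod_{i,j}\Big(1-\varphi\Big(\frac{q_j(n')-q_i(n)}h\Big)\Big).$$
Expanding the product shows that $H_h$ is a signed mixture, of total mass at most $2^{\ell^2}$, of kernels $w_nw'_{n'}$ with $|w_n|=|w'_{n'}|=1$. So (12) also holds with $H_h(n,n')$ in place of $w_nw'_{n'}$, uniformly in $h$.

Next, $\Sigma^r_{nn'}=0$ unless $\operatorname{dist}(A_n,A_{n'})\le2r$. There are $O(rN)$ such pairs, and on them $0\le1-H_h\le2r/h$. Hence
$$N^{-1}\Big|\sum(1-H_h(n,n'))\Sigma_{nn'}\Big|\le C\varepsilon_r+Cr^2/h .$$
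The left side therefore tends to zero as $h\to\infty$, uniformly in $N$. It suffices to prove that $N^{-1}\sum H_h(n,n')\Sigma_{nn'}$ converges for each fixed $h$.

**Step 2: close pairs.** The kernel $H_h$ vanishes unless $\operatorname{dist}(A_n,A_{n'})<h$. By (3), each index occurs in $O(h)$ such pairs. For $R\ge h$ put
$$\lambda_R(n,n')=\{(i,j,u):\ u=q_j(n')-q_i(n),\ |u|\le R\}.$$
This set determines $H_h(n,n')$; write $H_h(\lambda)$ for the value.

By (S), we may discard the $O(hR)$ pairs with $\min(g(n),g(n'))\le2R$. For the other pairs, $\lambda_R(n,n')$ is a *matching*: no $i$ and no $j$ occurs twice.

For a matching $\lambda$, construct vectors $\chi,\chi'$ whose coordinates have law $\mu$, as follows. For $(i,j,u)\in\lambda$, the pair $(\chi_i,\chi'_j)$ has the law of two values of $X$ at lag $u$. These pairs and all unmatched coordinates are independent. Put $\Gamma(\lambda)=\operatorname{Cov}(F(\chi),F(\chi'))$.

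Apply Lemma 6, taking the matched pairs and the unmatched coordinates as the groups. In models (A) and (B′), first replace $X$ by $X_r$ with $r$ large and fixed. This changes $F$ little in probability, both before and after decoupling. We find that the law of $(Y_n,Y_{n'})$ and the law of $(F(\chi),F(\chi'))$ for $\lambda=\lambda_R(n,n')$ become uniformly close as $R\to\infty$, when tested on bounded Lipschitz functions.

In particular, $Y_n\Rightarrow F(\chi)$ as $g(n)\to\infty$, so $F\in L^2(\mu^{\otimes\ell})$. Uniform integrability of squares now gives
$$|\Sigma_{nn'}-\Gamma(\lambda_R(n,n'))|\le\eta_R,\qquad \eta_R\to0 .$$
By (D) and inclusion–exclusion, $N^{-1}\#\{(n,n'):\lambda_R(n,n')=\lambda\}$ has a limit $\rho^R_\lambda(s,t)$ for each nonempty $\lambda$. Thus all limit points of $N^{-1}\sum H_h\Sigma$ lie within $Ch\eta_R$ of a single number. Letting $R\to\infty$ proves convergence. The limiting covariance is
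$$\lim_{h\to\infty}\lim_{R\to\infty}\ \sum_{\lambda\text{ a nonempty matching}}H_h(\lambda)\,\Gamma(\lambda)\,\rho_\lambda^R(s,t). \tag{13}$$

**Step 3: centering.** We claim that $|\mathbb EY_n-\bar F|=o(g^{-1/2})$ uniformly as $g=g(n)\to\infty$. We treat the four models in turn.

* *Model (A).* Use the proof of Proposition 7 with $c$ midway between the two largest times. Take expectations, and replace $X_r$ by $X$ again. This shows that integrating the last variable against $\mu$ changes $\mathbb EY_n$ by at most $C\theta(\lfloor g/2\rfloor)$. The integrated function again satisfies (1), so we can iterate.
* *Model (B).* Truncate $F$ at $T=Q(u_g)$. By Lemma 5(b) this costs at most $\Lambda(u_g)$. The same bound holds under $\mu^{\otimes\ell}$, by the weak convergence in Step 2. By Lemma 6(a), decoupling the truncated function costs at most $CTu_g\le C\Lambda(u_g)$.
* *Model (C).* Truncate each factor as in Proposition 7, with $r=g$, and split off one factor at a time. The total error is at most $C\Lambda(u_g)$.
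* *Model (B′).* We may assume that the approximation errors are nonincreasing in $r$. Replace $X$ by $X_{\lfloor g/3\rfloor}$ and use Lemma 6(a). The error is $o(1/g)$.

By (S), the $j$th smallest value of $g(n)$ is at least $j/C-1$. Hence $\sum_{n\le N}|\mathbb EY_n-\bar F|=o(\sqrt N)$. ∎

## 8. Proofs of the corollaries

**Corollary 3.** In all three cases (M) holds for large $N$. We check (S) and (D).

(a) We have $g(n)\ge n$ for large $n$, so (S) holds. Consider an equation $q_j(n')-q_i(n)=u$. If $i\ne j$ and $\max(i,j)>k_0$, it has $o(N)$ solutions. If $i=j>k_0$, it means $n=n'$ when $u=0$, and has finitely many solutions otherwise. The remaining equations are linear with fixed coefficients. Hence (D) holds.

(b) Here $g(n)\ge n$, so (S) holds. Unless $i=j$ and $u=0$, the upper-bound sieve [HR] shows that $jp'-ip=u$ has $O(x/\log^2x)$ solutions in primes $p,p'\le x$. For $x=p_N=O(N\log N)$ this is $o(N)$. Thus (D) holds, and only the matching $\{(i,i,0):i\le\ell\}$ contributes to (13). Its contribution is $\min(s,t)\int(F-\bar F)^2d\mu^{\otimes\ell}$.

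(c) For large $N$, a difference $q_i-q_j$ either takes each value a bounded number of times, or depends only on $N$ and has modulus at least $cN$. This gives (S).

An equation $q_j(n',N)-q_i(n,N)=u$ defines a plane curve of bounded degree. By Bombieri and Pila [BP], an absolutely irreducible curve of degree $D\ge2$ has $O_{D,\varepsilon}(N^{1/D+\varepsilon})$ integer points in $[1,N]^2$, uniformly in its coefficients. So only components that are rational lines matter.

Such a line has the form $n'=an+b$ with $a\ne0$, and
$$q_j(ax+b,N)=q_i(x,N)+u\quad\text{identically in }x. \tag{14}$$
It contains at most $1+N/H(a)$ integer points of the square, where $H(a)$ is the height of the rational number $a$.

By (14), both polynomials have the same degree $d$ in $x$. Write $q_i=l_i(N)x^d+l_i'(N)x^{d-1}+\cdots$. Comparing coefficients gives
$$a^d=l_i/l_j,\qquad a^{d-1}(d\,l_jb+l_j')=l_i'+u\mathbf 1_{d=1}.$$
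If $l_i/l_j$ is nonconstant, it takes each value finitely often. Then $H(a)\to\infty$ and the line is negligible.

Otherwise $a$ is one of at most two fixed rationals, and $b=b(N)$ is a rational function over $\mathbb Q$. For each such $a$, (14) holds either for all large $N$ or for only finitely many.

For the line to contain an integer point of the square, $b(N)$ must be $O(N)$ and must lie in the fixed lattice $\mathbb Z+a\mathbb Z$. A nonpolynomial rational function over $\mathbb Q$ lies in this lattice for only finitely many $N$: its polynomial part has bounded denominators, while the remainder is eventually nonzero and tends to zero. So only lines with $b=b_1N+b_0$ matter. The rational number $b_1$ depends on $i,j,a$, but not on $u$.

Let $P$ be a common denominator of these finitely many numbers $b_1$. When $N$ stays in one class modulo $P$, the integers $n$ with $an+b\in\mathbb Z$ form a fixed, possibly empty, arithmetic progression. So each line has a limiting density in $[1,Ns]\times[1,Nt]$. Distinct lines meet in at most one point. Hence, up to $o(N)$ points, the solutions of a system are the integer points of the lines common to all its equations. This proves (D). ∎

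**Corollary 4.** We use the following facts from [CDKM, §§2–3], valid for $\gamma<\frac12$.

* There are a stationary countable Markov chain $(z_t)$ with $\sum_k\beta(k)<\infty$ and a map $\pi$ such that $X(t)=\pi(z_t,z_{t+1},\dots)$ has the law of $(f^t)$.
* The chain regenerates at its visits to a set $S_0$. The time $h$ between visits satisfies $\mathbb P(h\ge k)=O(k^{-1/\gamma})$.
* For some $\varrho<1$, two trajectories agreeing up to time $r$ have images under $\pi$ within distance $\varrho^{s_r}$, where $s_r$ counts the visits to $S_0$ in $[0,r]$.

Let $\mathcal F_{a,b}$ be generated by the chain. Define $X_r(t)$ by continuing $(z_t,\dots,z_{t+r})$ in a fixed admissible way and applying $\pi$. Let $h_0$ be the time of the first visit to $S_0$. Since $\mathbb Eh^2<\infty$, we have $\mathbb Eh_0<\infty$. Therefore
$$\sum_r\mathbb E|X(0)-X_r(0)|^\kappa\le\mathbb E\sum_r\varrho^{\kappa s_r}\le\mathbb Eh_0+\mathbb Eh\sum_{j\ge1}\varrho^{\kappa j}<\infty.$$
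This is (B′). ∎

## 9. Sharpness

Since $F$ may ignore some variables, counterexamples for small $\ell$ apply to all larger $\ell$.

**The rates in (B) and (C).** For $\ell=1$ and $q_1(n)=n$, these are the condition of [DMR]. That paper shows that the condition is sharp, using stationary Markov chains whose $\alpha$- and $\beta$-coefficients decay at the same polynomial rate.

**The approximation rate in (A).** Let $e_t$ be i.i.d. standard Gaussian variables, let $\mathcal F_{a,b}=\sigma(e_a,\dots,e_b)$, and put
$$Y_n=X(n)=\sum_{j\ge2}\frac{e_{n-j}}{j\log j}.$$
Then $\varpi_{q,p}(k)=0$ for $k\ge1$, and $\nu_q(k)\asymp k^{-1/2}(\log k)^{-1}$. With $\iota=\kappa=\delta=1$ and $p,q,m$ large, everything in (A) holds except convergence of the series. The coefficients are positive and not summable, so the variance of the Gaussian variable $\xi_N(1)$ tends to infinity. Thus the conclusion fails at this rate, whereas (A) allows $k^{-1/2}(\log k)^{-1-\varepsilon}$.

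**Bounded multiplicity.** Take $Y_n=e_{\lceil n/K_N\rceil}$ with $K_N\to\infty$ arbitrarily slowly. Then $\xi_N(1)$ is not tight.

**In (B), no rate of $\alpha$-mixing can replace $\beta$-mixing.**

**Proposition 10.** *Given $1>\rho_1\ge\rho_2\ge\dots>0$, there are a strictly stationary process $X$ with $\alpha(k)\le\rho_k$ and a bounded measurable $F$ such that $N^{-1}\sum_{n\le N}F(X(n),X(2n))$ converges in law, along $N=2^J-1$, to the uniform distribution on $[-1,1]$.*

*Proof.* Let $\epsilon_{j,z}$, for $j\ge0$ and $z\in\mathbb Z$, be independent fair signs. Put $j(g)=\lfloor\log_2g\rfloor$. Given the signs, let $(U_{t,g},V_{t,g})$, for $t\in\mathbb Z$ and $g\ge1$, be independent pairs of infinite sequences. The coordinates of each pair are i.i.d. couples of jointly Gaussian standard variables with correlation $\rho_g\epsilon_{j(g),t-g}$. The process
$$X(t)=(U_{t,g},V_{t-g,g})_{g\ge1}$$
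is strictly stationary.

For each $g$, compute the limiting empirical correlation between the $g$th $U$-component of $x$ and the $g$th $V$-component of $y$. Let $F(x,y)$ be the sign of the first nonzero one, and $0$ if this is undefined. The sequences $U_{n,g}$ and $V_{2n-g,g}$ are correlated only when $g=n$. Hence $F(X(n),X(2n))=\epsilon_{j(n),0}$ almost surely. The sum up to $2^J-1$ equals $\sum_{j<J}2^j\epsilon_{j,0}$, which gives the stated limit.

It remains to bound $\alpha(k)$. A pair that uses $\epsilon_{j,z}$ occupies the times $z+g$ and $z+2g$, and
$$z+g<z+2^{j+1}\le z+2g.$$
Consequently, the conditional laws of $(X(t))_{t\le0}$ and of $(X(t))_{t\ge k}$ depend on disjoint sets of signs. The conditional probabilities of a past event and of a future event are therefore independent.

Given the signs, past and future are jointly Gaussian, and they are linked only through independent couples with $g\ge k$. For Gaussian families the maximal correlation equals the maximal linear correlation [KR], so it is at most $\rho_k$. The law of total covariance gives $\alpha(k)\le\rho_k$. ∎
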